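# A short proof of Barvinok's non-vanishing theorems for Gaussian and exponential integrals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barvinok proved that $\mathbf E\exp\{\phi_1+\ldots+\phi_m\}\ne0$ for the Gaussian and symmetric exponential measures in $\mathbb R^n$, provided the complex-valued functions $\phi_i$ have small Lipschitz constants and limited overlaps. We give a short, self-contained proof of both theorems. It replaces concentration of measure and induction by the one-dimensional Poincaré inequality and the fact that a bounded convex sequence is non-increasing. The proof also improves the constants and bounds the integral from below.

## 1. Introduction and main results

We give a simple proof of the two main theorems of Barvinok [Ba26a]. They assert that $\mathbf E\,e^f\neq0$ when $f:\mathbb R^n\to\mathbb C$ is a sum of slowly varying functions that share few coordinates. The conditions are local, so the dimension and the number of summands can be arbitrarily large.

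**(1.1) The setup.** We write points of $\mathbb R^n$ as $x=(\xi_1,\ldots,\xi_n)$ and take expectations with respect to a product probability measure $\mu=\mu_1\times\cdots\times\mu_n$. In the *standard Gaussian* case, each $\mu_j$ has density $(2\pi)^{-1/2}e^{-\xi^2/2}$. In the *symmetric exponential* case, each $\mu_j$ has density $\frac12e^{-|\xi|}$.

For $i=1,\ldots,m$, we are given a set $J_i\subset\{1,\ldots,n\}$ and a function $\phi_i:\mathbb R^n\to\mathbb C$ whose value is determined by the coordinates $\xi_j$ with $j\in J_i$. Throughout the paper,
$$f=\phi_1+\ldots+\phi_m.$$
We call $\phi_i$ *$L_i$-Lipschitz in the $\ell^p$ norm* if $|\phi_i(x)-\phi_i(y)|\le L_i\|x-y\|_p$ for all $x$ and $y$.

The expectation $\mathbf E\,e^f$ is a partition function. Regions where it has no zeros rule out phase transitions and lead to deterministic approximation algorithms, see [Ba16] and [PR17].

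We begin with the Gaussian measure.

**(1.2) Theorem.** *Let $\mu$ be the standard Gaussian measure and let each $\phi_i$ be $L_i$-Lipschitz in the $\ell^2$ norm. Suppose that for some $c\ge1$,*

1. *every index $j$ lies in at most $c$ of the sets $J_1,\ldots,J_m$, and*
2. *for every $k=1,\ldots,m$,*
$$\sum_{i:\ J_i\cap J_k\ne\emptyset}L_i^2\ \le\ \frac1{8c}.$$

*Then*
$$\left|\mathbf E\,e^f\right|^2\ \ge\ 2^{-m}\,\mathbf E\left|e^f\right|^2\ >\ 0.$$

Theorem 1.2 of [Ba26a] states that $\mathbf E\,e^f\ne0$ under the same conditions with $1/(64c)$ in place of $1/(8c)$.

For the exponential measure, we prove the following.

**(1.3) Theorem.** *Let $\mu$ be the symmetric exponential measure and let each $\phi_i$ be $L_i$-Lipschitz in the $\ell^1$ norm. Suppose that for some $r\ge1$,*

1. *each of the sets $J_1,\ldots,J_m$ has at most $r$ elements, and*
2. *for every $j=1,\ldots,n$,*
$$\sum_{i:\ j\in J_i}L_i\ \le\ \frac1{4\sqrt r}.$$

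*Then*
$$\left|\mathbf E\,e^f\right|^2\ \ge\ 2^{-m}\,\mathbf E\left|e^f\right|^2\ >\ 0.$$

Theorem 1.3 of [Ba26a] states that $\mathbf E\,e^f\ne0$ for $r\ge9$ and with $1/(24\sqrt r)$ in place of $1/(4\sqrt r)$.

**(1.4) Earlier work and the idea of the proof.** The only earlier proof of these non-vanishing results that we know of is the one in [Ba26a]. It has two stages, carried out separately for each measure.

First, tail and Laplace transform bounds, which come from logarithmic Sobolev inequalities, are combined with a splitting of the space and the Hölder inequality. This gives $|\mathbf E\,e^\phi|\ge\frac12\mathbf E|e^\phi|$ for a single slowly varying function $\phi$. Second, a stronger claim, on the effect of replacing one summand by another, is proved by induction on $m$. The induction step shows that a partial integral of the exponential has no zeros, bounds the Lipschitz constant of a branch of its logarithm, and interpolates between the two summands. The same scheme is applied to the Boolean cube in [Ba26b]. An earlier induction, which controls the arguments of partial integrals, appears in [Ba24].

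Our proof needs neither stage. We keep track only of the *$L^2$ norms* of the partial integrals of $e^f$. We never divide by these integrals or take their logarithms, so we need not know whether they vanish. Let $w_t$ be the largest squared norm obtained by keeping the coordinates from $t$ of the sets $J_i$ and integrating out the others. Then $w_0=|\mathbf E\,e^f|^2$ and $w_m=\mathbf E|e^f|^2$. The Poincaré inequality on the line gives
$$w_t\ \le\ w_{t-1}+\tfrac14\,w_{t+1}.$$
Thus the bounded sequence $2^{-t}w_t$ is convex, hence non-increasing, and $w_0\ge2^{-m}w_m$.

Several ingredients are borrowed. Integrating first over the coordinates that a given $\phi_i$ does not involve is a device of [Ba24] and [Ba26a]. The parameter $c$ enters through the Cauchy–Schwarz inequality, as it does in [Ba26a]. For real $f$, applying the Poincaré inequality to $e^f$ is a classical route to concentration, see [AS94] and [BL97]. Finally, our recursion (3.2.3) resembles those behind the Lovász Local Lemma and Dobrushin's non-vanishing criterion, see [SS05].

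In Section 2, which is not used later, we record the algorithmic consequence. The main argument is in Section 3. Theorems 1.2 and 1.3 are deduced in Sections 4 and 5.

**(1.5) Notation.** We write $\partial_j=\partial/\partial\xi_j$ and $\|G\|=(\mathbf E|G|^2)^{1/2}$ for $G\in L^2(\mu)$. For $A\subset\{1,\ldots,n\}$, we denote by $G_A$ the conditional expectation of $G$ given $\{\xi_j:j\in A\}$, that is, the integral of $G$ over the remaining coordinates. In particular, $G_\emptyset=\mathbf E\,G$ and $\|G_A\|\le\|G\|$.

## 2. Computing approximations

The algorithms of [Ba26a] extend to the larger range of Lipschitz constants. Fix $\rho>1$. Suppose that $\phi_i(0)=0$ for all $i$ and that $\rho\phi_1,\ldots,\rho\phi_m$ satisfy the conditions of Theorem 1.2 or Theorem 1.3. Let $g(z)=\mathbf E\,e^{zf}$.

For $|z|\le\rho$, we have $|zf(x)|\le\sqrt m\,\|x\|_2\le m+\frac14\|x\|_2^2$ in the Gaussian case and $|zf(x)|\le\frac14\|x\|_1$ in the exponential case. Together with the theorems, this shows that $g$ is holomorphic and
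$$g(0)=1,\qquad 0<|g(z)|\le M=e^m2^n\quad\text{for}\quad|z|\le\rho.$$
For any such function and $0<\epsilon<1$, the value $\ln g(1)$ can be computed within additive error $\epsilon$, in polynomial time, from the first $O_\rho(\ln\ln M-\ln\epsilon)$ derivatives of $g$ at $0$, see Section 2.2 of [Ba26a]. Hence $\mathbf E\,e^f$ can be approximated within relative error $\epsilon$ from the moments
$$g^{(l)}(0)=\mathbf E\,f^l\quad\text{with}\quad l=O_\rho\bigl(\ln(m+n)-\ln\epsilon\bigr).$$

## 3. Preparations

We need the Poincaré inequality on the line, see [Ch81] and [BL97]. For completeness, we include a standard proof, cf. [Ca82].

**(3.1) Lemma.** *Let $\nu$ be the standard Gaussian measure in $\mathbb R$ and $C=1$, or the symmetric exponential measure in $\mathbb R$ and $C=4$. Then every continuously differentiable function $u:\mathbb R\to\mathbb C$ in $L^2(\nu)$ satisfies*
$$\int|u|^2\,d\nu-\left|\int u\,d\nu\right|^2\ \le\ C\int|u'|^2\,d\nu.\tag{3.1.1}$$

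*Proof.* Let $p$ be the density of $\nu$. Put $h(t)=t$ in the first case and $h(t)=e^{t/2}$ in the second, so that
$$\int_s^\infty h(t)p(t)\,dt=C\,h'(s)p(s)\quad\text{for}\quad s\ge0.$$
Since $h(0)\ge0$, the Cauchy–Schwarz inequality gives
$$|u(t)-u(0)|^2\ \le\ h(t)\int_0^t\frac{|u'(s)|^2}{h'(s)}\,ds\quad\text{for}\quad t\ge0.$$
Integrating against $p(t)$ and changing the order of integration, we get
$$\int_0^\infty|u-u(0)|^2\,d\nu\ \le\ C\int_0^\infty|u'|^2\,d\nu.$$
By symmetry, the same holds on $(-\infty,0]$. The left hand side of (3.1.1) is the variance of $u$, which is at most $\int|u-u(0)|^2\,d\nu$. $\square$

The next lemma is the heart of the proof.

**(3.2) Lemma.** *Let each $\mu_j$ satisfy (3.1.1) with a constant $C>0$. Let the functions $\phi_i$ have bounded continuous first derivatives, and let $F=e^f$ lie in $L^2(\mu)$. Suppose that*
$$\sum_{j\in J_k}\left\|\sum_{i=1}^mG_i\,\partial_j\phi_i\right\|^2\ \le\ \frac1{4C}\max_i\|G_i\|^2\tag{3.2.1}$$
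*for all $k=1,\ldots,m$ and all $G_1,\ldots,G_m\in L^2(\mu)$. Then*
$$|\mathbf E\,F|^2\ \ge\ 2^{-m}\,\mathbf E|F|^2.$$

*Proof.* We first note that one can differentiate under the integral sign. For some constant $K$, we have $|\partial_jF|\le K|F|$ and $|F(x+y)|\le e^{K\|y\|_1}|F(x)|$. By dominated convergence, each $F_D$ is continuously differentiable and $\partial_j(F_D)=(\partial_jF)_D$ for $j\in D$.

*Adding one coordinate.* Let $j\in D\subset B\subset\{1,\ldots,n\}$. The function $\partial_j\phi_i$ involves only the coordinates in $J_i$. Integrating the $i$-th term below first over the coordinates outside $B\cup J_i$, we obtain
$$\partial_j(F_D)=\left(\sum_{i=1}^mF\,\partial_j\phi_i\right)_D=\left(\sum_{i=1}^mF_{B\cup J_i}\,\partial_j\phi_i\right)_D.$$
We apply (3.1.1) to $F_D$ as a function of $\xi_j$ and average over the other coordinates. Since conditional expectation does not increase the norm,
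$$\|F_D\|^2-\|F_{D\setminus\{j\}}\|^2\ \le\ C\,\|\partial_j(F_D)\|^2\ \le\ C\left\|\sum_{i=1}^mF_{B\cup J_i}\,\partial_j\phi_i\right\|^2.\tag{3.2.2}$$

*Adding one set.* Let $B=A\cup J_k$, where $A$ and $k$ are arbitrary. We go from $A$ to $B$ by adding the indices $j\in J_k\setminus A$ one at a time, and sum the corresponding inequalities (3.2.2). The left hand sides telescope. By (3.2.1) with $G_i=F_{B\cup J_i}$, we get
$$\|F_{A\cup J_k}\|^2\ \le\ \|F_A\|^2+\frac14\max_i\|F_{A\cup J_k\cup J_i}\|^2.\tag{3.2.3}$$

*Convexity.* For $t=0,1,2,\ldots$, let
$$a_t=2^{-t}\max_{1\le i_1,\ldots,i_t\le m}\left\|F_{J_{i_1}\cup\ldots\cup J_{i_t}}\right\|^2,$$
where the indices may repeat and the union is empty for $t=0$. Applying (3.2.3) to unions $A$ of $t-1$ sets, we obtain $2^ta_t\le2^{t-1}a_{t-1}+\frac14\,2^{t+1}a_{t+1}$, that is,
$$a_t-a_{t-1}\ \le\ a_{t+1}-a_t\quad\text{for all}\quad t\ge1.$$
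If one of these differences were positive, $a_t$ would tend to infinity. But $a_t\le\|F\|^2$ for all $t$. Hence the sequence is non-increasing. Since $F_{J_1\cup\ldots\cup J_m}=F$, we conclude that
$$|\mathbf E\,F|^2=a_0\ \ge\ a_m=2^{-m}\|F\|^2.\qquad\square$$

**(3.3) Smoothing.** Once we know that $e^f\in L^2(\mu)$, it suffices to prove Theorems 1.2 and 1.3 for smooth functions. Indeed, convolve each $\phi_i$ with a smooth probability density supported in the ball of radius $\epsilon$ about $0$. The result is a smooth $L_i$-Lipschitz function of the coordinates in $J_i$. The function $e^f$ gets multiplied by $1+O(\epsilon)$, uniformly in $x$. Hence the inequality $|\mathbf E\,e^f|^2\ge2^{-m}\mathbf E|e^f|^2$ passes to the limit as $\epsilon\to0$. Its right hand side is positive, since $e^f$ has no zeros.

## 4. Proof of Theorem 1.2

Since $f$ is Lipschitz and $\mu$ is Gaussian, we have $e^f\in L^2(\mu)$. By Section 3, it remains to check (3.2.1) for smooth $\phi_i$, with $C=1$.

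The real and imaginary parts of $\phi_i$ have gradients of length at most $L_i$, so $\sum_j|\partial_j\phi_i|^2\le2L_i^2$. For $j\in J_k$, the sum $\sum_iG_i\,\partial_j\phi_i$ has at most $c$ non-zero terms, and each of them has $J_i\cap J_k\ne\emptyset$. By the Cauchy–Schwarz inequality,
$$\begin{aligned}\sum_{j\in J_k}\left\|\sum_{i=1}^mG_i\,\partial_j\phi_i\right\|^2
&\le\ c\sum_{i:\ J_i\cap J_k\ne\emptyset}\mathbf E\left(|G_i|^2\sum_{j\in J_k}|\partial_j\phi_i|^2\right)\\
&\le\ 2c\sum_{i:\ J_i\cap J_k\ne\emptyset}L_i^2\,\|G_i\|^2\ \le\ \frac14\max_i\|G_i\|^2.\qquad\square\end{aligned}$$

## 5. Proof of Theorem 1.3

By condition (2), the function $f$ is $\frac14$-Lipschitz in each coordinate. Hence $|e^{f(x)}|^2\le|e^{f(0)}|^2e^{\|x\|_1/2}$ and $e^f\in L^2(\mu)$. By Section 3, it remains to check (3.2.1) for smooth $\phi_i$, with $C=4$.

We have $|\partial_j\phi_i|\le L_i$ if $j\in J_i$, and $\partial_j\phi_i=0$ otherwise. By the triangle inequality and since $|J_k|\le r$,
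$$\sum_{j\in J_k}\left\|\sum_{i=1}^mG_i\,\partial_j\phi_i\right\|^2\ \le\ \sum_{j\in J_k}\left(\sum_{i:\ j\in J_i}L_i\,\|G_i\|\right)^2\ \le\ \frac1{16}\max_i\|G_i\|^2.\qquad\square$$

## 6. Concluding remarks

**(6.1) Other measures.** Apart from the integrability of $|e^f|^2$, the only property of the measures $\mu_j$ that we used is (3.1.1). Hence both theorems hold for any product of measures with Poincaré constant $C$, provided $e^f\in L^2(\mu)$. The bounds in condition (2) become $1/(8Cc)$ and $1/(2\sqrt{Cr})$ respectively.

**(6.2) Replacing a summand.** The stronger statements that carry the induction in [Ba26a], Claims 5.3 and 6.3 there, also follow. Under the conditions of either theorem, the inequality $a_1\le a_0$ reads $\|F_{J_k}\|\le\sqrt2\,|\mathbf E\,F|$ for all $k$, and it survives the limit in Section 3.3.

Let $\widehat\phi_k$ be another $L_k$-Lipschitz function of the coordinates in $J_k$, and let $\delta=\widehat\phi_k-\phi_k$. For $0\le s\le1$, the function $\phi_k+s\delta$ is again $L_k$-Lipschitz, so for $F=e^{f+s\delta}$ we have
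$$\left|\frac d{ds}\ln\mathbf E\,F\right|=\frac{|\mathbf E(\delta\,F_{J_k})|}{|\mathbf E\,F|}\ \le\ \sqrt2\,\|\delta\|.$$
Thus replacing $\phi_k$ by $\widehat\phi_k$ multiplies the integral by $e^\alpha$ with $|\alpha|\le\sqrt2\,\|\delta\|$. The bound in [Ba26a] is $2\sup|\delta|$.
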